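\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Diffusion exponents of random polymer models \\ from the Lyapunov exponent alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Jitomirskaya and Schulz-Baldes
that a random polymer model with generic critical energies has the
diffusion exponents $\max\{0,1-\frac{1}{2q}\}$. Both bounds are deduced
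from the quadratic vanishing of the Lyapunov exponent, the upper one by a
renewal argument and the lower one by Jensen's inequality. Large deviation
estimates, Pr\"ufer variables and the expansion of the density of states
are not needed. The moments are determined up to a power of the logarithm.
\end{abstract}

\section{Introduction}

A quantum particle in a one-dimensional random medium usually stays near
its starting point. It can nevertheless travel far if the localization
length diverges at some energy. For a random Jacobi matrix $H_\omega$ on
$\ell^2(\ZZ)$, this is measured by the time and disorder averaged moments
of the position operator $X$ and by their growth exponents,
\begin{equation}
\label{eq-moment}
M^q_T
=
\frac{2}{T}\int_0^\infty\! dt\;e^{-\frac{2t}{T}}\;
\EE\,\langle 0|e^{\imath H_\omega t}|X|^q e^{-\imath H_\omega t}|0\rangle\,,
\qquad
\beta_q
=
\lim_{T\to\infty}\frac{\log M^q_T}{q\log T}\,,
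\end{equation}
where $q>0$. In a random polymer model, the Lyapunov exponent $\gamma$
vanishes at so-called critical energies, generically to second order.
Jitomirskaya and Schulz-Baldes \cite[Theorem~3]{JS} proved that then
\begin{equation}
\label{eq-main}
\beta_q\;=\;\max\left\{\,0\,,\,1-\frac{1}{2q}\,\right\}\;,
\qquad q>0\;.
\end{equation}
For the second moment in the random dimer model, this had been predicted by
Dunlap, Wu and Phillips \cite{DWP}. The object of this note is a simpler
proof of \eqref{eq-main}, see Theorem~\ref{theo-main}.

\vspace{.2cm}

Let us recall how the result was obtained. The lower bound is due to
Jitomirskaya, Schulz-Baldes and Stolz \cite{JSS}, who even proved it almost
surely. It rests on a large deviation estimate for sums of Pr\"ufer phases,
which shows that the transfer matrices stay bounded almost up to the
localization length. The upper bound of \cite{JS} follows the method of
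Damanik and Tcheremchantsev \cite{DT}, for which the transfer matrices have
to be large with high probability. The Lyapunov exponent only makes them
large on average. In order to exclude that this average is carried by rare
configurations, \cite{JS} invokes the large deviation estimate once more.
Three regimes of energies are then treated separately, with the expansion
of the density of states from \cite{JSS} as a further input. Later work on
related models also relies on an analysis of the phase dynamics, by large
deviations in \cite{DKS,LWZ} and by a phase corrector in \cite{NX}.

\vspace{.2cm}

The main observation here is that rare configurations do no harm if the
product of transfer matrices is stopped as soon as its norm exceeds a level
$R$, and is then started afresh. Each run contributes at most about
$\log R$ to the logarithm of the norm. Hence the mean length of a run is at
most about $\gamma^{-1}\log R$, however small $\gamma$ may be
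(Lemma~\ref{lem-renewal}). This is the reasoning behind Wald's identity,
and it replaces all the probabilistic estimates near the critical energy.
The lower bound follows from Jensen's inequality (Lemma~\ref{lem-jensen}).
Drabkin, Kirsch and Schulz-Baldes \cite{DKS} already remarked that such an
argument works on the half-line, and described an obstacle on the full
line. The obstacle disappears if one works with the two Weyl solutions.
Everything else that is needed near a critical energy comes from the
Thouless formula.

\vspace{.2cm}

Section~\ref{sec-model} states the result. Section~\ref{sec-strategy}
reduces the upper bound to an estimate on exit times, and
Section~\ref{sec-two} contains the two lemmata just mentioned.
Section~\ref{sec-critical} completes the proof in the situation considered
in \cite{JS}, where $\gamma$ is bounded below away from the critical
energies. This property can fail, and Section~\ref{sec-other} shows how to
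do without it. The appendix, which is not part of the proof, shows that the
hypotheses cannot be dropped.

\section{Model and result}
\label{sec-model}

A polymer consists of $L_\sigma\geq 1$ consecutive sites, each carrying a
hopping term $t>0$ and a potential $v\in\RR$. Two polymers are given,
labelled by $\sigma=\pm$, and $L=\max\{L_+,L_-\}$. Lining them up according
to signs $(\sigma_j)_{j\in\ZZ}$ produces a sequence
$\omega=(t_n,v_n)_{n\in\ZZ}$ and the operator
$$
H_\omega|n\rangle\;=\;t_{n+1}|n+1\rangle+v_n|n\rangle+t_n|n-1\rangle\;.
$$
The $\sigma_j$, $j\neq 0$, are independent and equal to $\pm$ with
probability $p_\pm>0$. Independently of them, the origin is a given site of
polymer number $0$, of type $\sigma_0=\sigma$, with probability
$p_\sigma/(p_+L_++p_-L_-)$. The resulting measure $\PP$ is shift invariant
and ergodic \cite{JSS}.

\vspace{.2cm}

For a solution of $H_\omega u=zu$, the vectors $U(n)=(t_nu(n),u(n-1))^t$
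satisfy $U(k)=\Tt^z(k,j)U(j)$ for $k>j$, where
$$
\Tt^z(k,j)\;=\;\Tt^z_{k-1}\cdots\Tt^z_j\;,
\qquad
\Tt^z_n\;=\;
\begin{pmatrix}(z-v_n)t_n^{-1}&-t_n\\ t_n^{-1}&0\end{pmatrix}
\;\in\;\mbox{SL}(2,\CC)\;.
$$
The products over one polymer are denoted by $T^z_\pm$. The Lyapunov
exponent $\gamma(z)\geq 0$ is the limit of $\frac1n\log\|\Tt^z(n,0)\|$,
which exists almost surely and in the mean. It is given by the Thouless
formula \cite{CL,Tes}
\begin{equation}
\label{eq-thouless}
\gamma(z)\;=\;\int\Nn(dx)\,\log|z-x|\;-\;\EE\log t_0\;,\qquad z\in\CC\;,
\end{equation}
where the density of states $\Nn$ is the averaged spectral measure of
$|0\rangle$.

\begin{defini}
A real energy $E$ is called critical if $T^E_+$ and $T^E_-$ commute and
each of them is either elliptic {\rm (}$|\Tr|<2${\rm )} or $\pm\one$. It is
called parabolic if they have a common eigenvector and traces of modulus
$2$, and are not both in $\{\one,-\one\}$.
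\end{defini}

In both cases $\gamma(E)=0$. Near a parabolic energy $E_0$ one has, in a
suitable real basis,
\begin{equation}
\label{eq-parabolic}
T^{E_0+\zeta}_\sigma\;=\;\pm
\begin{pmatrix}1+\Oo(\zeta)&a_\sigma+\Oo(\zeta)\\
b_\sigma\zeta+\Oo(\zeta^2)&1+\Oo(\zeta)\end{pmatrix}\;,
\qquad a_\sigma,b_\sigma\in\RR\;.
\end{equation}
We call $E_0$ degenerate if $a_+b_-=a_-b_+$. This does not depend on the
basis.

\begin{theo}
\label{theo-main}
Suppose that the model has at least one critical energy and no degenerate
parabolic energy. Suppose that at each critical energy $E_c$ there are
$c,C>0$ with
\begin{equation}
\label{eq-hyp}
c\,\epsilon^2\;\leq\;\gamma(E_c+\epsilon)\;\leq\;C\,\epsilon^2
\end{equation}
for small real $\epsilon$. Then for each $q>0$ there are $c_q,C_q>0$ such
that, for large $T$,
\begin{equation}
\label{eq-bounds}
c_q\;T^{\max\{0,q-\frac12\}}\;\leq\;M^q_T\;\leq\;
C_q\,(\log T)^{4q+1}\;T^{\max\{0,q-\frac12\}}\;.
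\end{equation}
In particular, the limit $\beta_q$ exists and is given by
\eqref{eq-main}.
\end{theo}

Let us compare with the hypotheses of \cite[Theorem~3]{JS}. At a critical
energy, the $T^{E_c}_\pm$ are simultaneously conjugate to rotations by
angles $\eta_\pm$. If
\begin{equation}
\label{eq-nonres}
\EE(e^{2\imath\eta_\sigma})\neq 1\;,\qquad
\EE(e^{4\imath\eta_\sigma})\neq 1\;,
\end{equation}
then $\gamma(E_c+\epsilon)=D\epsilon^2+\Oo(\epsilon^3)$ with $D\geq 0$ by
\cite[Theorem~2]{JSS}. The assumptions of \cite{JS} are \eqref{eq-nonres}
and this expansion with $D>0$, and they imply \eqref{eq-hyp}. They are
stated there for one critical energy, but the proof applies them to every
one. That proof also takes $\gamma$ to be bounded below away from the
critical energies, which rules out all parabolic energies.

\vspace{.2cm}

Neither point can be left out of the statement. The appendix shows that
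\eqref{eq-main} is false if $D=0$ at some critical energy, which can happen
while $D>0$ at another one. It is also false whenever there is a degenerate
parabolic energy. Thus, among the models which have critical energies and
satisfy \eqref{eq-nonres} at all of them, Theorem~\ref{theo-main} covers
exactly those for which \eqref{eq-main} is true.

\vspace{.2cm}

From now on $T$ is large and $z=E+\frac{\imath}{T}$. The letters $c,C$
stand for positive constants which depend only on the model, on $q$ and on
the energy interval under consideration.

\section{A strategy for bounding the moments}
\label{sec-strategy}

Set $G^z(n,m)=\langle n|(H_\omega-z)^{-1}|m\rangle$, so that
$|G^z(n,m)|\leq T$. By symmetry and stationarity,
$\EE\,|G^z(n,m)|^2=g_{|n-m|}(z)$ only depends on $|n-m|$. Plancherel's
theorem gives $M^q_T=M^q_T(\RR)$, where
$$
M^q_T(I)\;=\;\int_I\frac{dE}{\pi T}\;\sum_{n\in\ZZ}|n|^q\,g_{|n|}(z)\;.
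$$
Let $K_\delta(u)=\frac1\pi\frac{\delta}{u^2+\delta^2}$ be the Poisson
kernel. By the spectral theorem,
\begin{equation}
\label{eq-nu}
\frac{dE}{\pi T}\;\sum_{n\in\ZZ}g_{|n|}(z)\;=\;\nu_T(dE)\;,
\qquad\mbox{where }\;\nu_T\,=\,K_{1/T}*\Nn\;,
\end{equation}
and $\nu_T$ is a probability measure. For
$|E|\geq E_1=2\sup_\omega\|H_\omega\|$, the Neumann series gives
$|G^z(n,0)|\leq 2^{1-|n|}/|E|$. These energies contribute $\Oo(1/T)$ to
$M^q_T$. By compactness of $[-E_1,E_1]$, it is therefore sufficient to
prove the upper bound for $M^q_T(I)$, with $I$ a small interval around an
arbitrary real energy.

\vspace{.2cm}

Let $u_\pm$ be the Weyl solutions of $H_\omega u=zu$, which are square
summable at $\pm\infty$. They can be normalized such that \cite{Tes}
\begin{equation}
\label{eq-weyl}
\det\bigl(U_+(n),U_-(n)\bigr)\,=\,1\;,\qquad
G^z(n,m)\,=\,u_+(n)\,u_-(m)\quad\mbox{for }m\leq n\;.
\end{equation}
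The next lemma is a pointwise version of the bounds in \cite{DT} and
\cite[Proposition~2]{JS}.

\begin{lemma}
\label{lem-green}
For $0<j<k\leq n$, one has $\;|G^z(n,0)|\;\|\Tt^z(k,j)\|\leq C\,T^2$.
\end{lemma}

\noindent {\bf Proof.}
One has $\Tt^z(k,j)=(U_+(k),U_-(k))\,(U_+(j),U_-(j))^{-1}$. Up to bounded
factors, its entries are hence $u_+(a)u_-(b)-u_-(a)u_+(b)$ with
$a\in\{k-1,k\}$ and $b\in\{j-1,j\}$. As $0\leq b\leq a\leq n$,
multiplication by $G^z(n,0)=u_+(n)u_-(0)$ turns this expression into
$$
G^z(n,0)\,G^z(a,b)\;-\;G^z(n,a)\,G^z(b,0)\;,
$$
which has modulus at most $2T^2$.
\hfill $\Box$

\vspace{.2cm}

Thus one has to know how long the transfer matrices can remain small. Set
$$
P^z(N,R)\;=\;\PP\Bigl(\,\max_{1\leq k\leq N}
\|T^z_{\sigma_k}\cdots T^z_{\sigma_1}\|\,\leq\,R\,\Bigr)\;.
$$
In the following criterion, $\ell$ plays the role of a localization length.
The use of independent blocks in its proof is taken from \cite{JS}.

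\begin{proposi}
\label{prop-criterion}
Let $I$ be a bounded interval. Suppose that for each large $T$ there is a
Borel function $\ell:I\to[1,CT]$ such that

\vspace{.1cm}

\noindent {\rm (a)} $P^z(N,R)\leq\frac12$ whenever $E\in I$, $R\geq 2$ and
$N\geq C\,\ell(E)\,(\log R)^3$,

\vspace{.1cm}

\noindent {\rm (b)} $\nu_T(\{E\in I\,|\,\ell(E)>x\})\leq C\,x^{-\frac12}$
for all $x\geq 1$.

\vspace{.1cm}

\noindent Then $M^q_T(I)$ satisfies the upper bound in \eqref{eq-bounds}.
\end{proposi}

\noindent {\bf Proof.}
Let $n\geq\ell=\ell(E)$ and $y=(n/\ell)^{1/4}$. Choose $R=e^y$ and the
smallest $N$ allowed in (a). Then $m=\lfloor n/(LN)\rfloor-1$ satisfies
$m\geq cy-2$. If $m\geq 1$, the polymers with numbers $1,\ldots,mN$ lie
strictly between the sites $0$ and $n$, and they form $m$ independent
blocks of $N$ polymers. With probability at least $1-2^{-m}$, one of the
blocks contains a transfer matrix of norm larger than $R$. Using
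Lemma~\ref{lem-green} in this event and $|G^z|\leq T$ otherwise,
$$
g_n(z)\;\leq\;C\,T^4R^{-2}+T^2\,2^{-m}
\;\leq\;C\,T^4\,e^{-c\,(n/\ell)^{1/4}}\;.
$$
For $m\leq 0$ this holds trivially. Now set $n_0=\ell\,(\Lambda\log T)^4$.
As $\ell\leq CT$, a sufficiently large constant $\Lambda$ ensures that
$$
\sum_{n>n_0}n^q\,g_n(z)\;\leq\;C\,T^{4-\frac{c\Lambda}{2}}\;\ell^{\,q+1}
\;\leq\;1\;.
$$
By \eqref{eq-nu}, the sites $|n|\leq n_0$ contribute at most
$(\Lambda\log T)^{4q}\int_I\ell^{\,q}\,d\nu_T$ to $M^q_T(I)$. Finally (b)
gives
$$
\int_I\ell^{\,q}\,d\nu_T\;\leq\;1+C\int_1^{CT}dx\;x^{q-\frac32}
\;\leq\;C\,T^{\max\{0,q-\frac12\}}\,\log T\;,
$$
which concludes the proof.
\hfill $\Box$

\section{Two estimates in terms of the Lyapunov exponent}
\label{sec-two}

\begin{lemma}
\label{lem-renewal}
Let $B=\max_\pm\|T^z_\pm\|$. For all $N\geq 1$ and $R\geq 1$,
$$
\gamma(z)\;N\;P^z(N,R)\;\leq\;\log(BR)\;.
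$$
\end{lemma}

\noindent {\bf Proof.}
Cut the sequence $T^z_{\sigma_1},T^z_{\sigma_2},\ldots$ into consecutive
runs. A run ends as soon as its product has norm larger than $R$, or as
soon as it has $N$ factors. The cuts occur at stopping times, so the
lengths of the runs are independent and identically distributed. Their mean
$\mu$ is at least $N\,P^z(N,R)$. The product over each run has norm at most
$BR$. If $k_j$ is the total length of the first $j$ runs, the law of large
numbers therefore shows that almost surely
$$
\gamma(z)\;\leq\;\lim_{j\to\infty}\frac{1}{k_j}\,
\log\|T^z_{\sigma_{k_j}}\cdots T^z_{\sigma_1}\|
\;\leq\;\lim_{j\to\infty}\frac{j\,\log(BR)}{k_j}
\;=\;\frac{\log(BR)}{\mu}\;.
$$
The first inequality holds because every polymer has at least one site.
\hfill $\Box$

\vspace{.2cm}

Consequently, on every bounded interval,
\begin{equation}
\label{eq-a}
\mbox{condition (a) holds at all $E$ for which }\;
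\ell(E)\,\geq\,c/\gamma(z)\;.
\end{equation}
The second estimate goes in the opposite direction. It is based on the
fact, familiar from Kotani theory \cite{Sim}, that $\gamma(z)$ is the mean
decay rate of a Weyl solution.

\begin{lemma}
\label{lem-jensen}
For $n\geq 1$, one has
$\;g_{n-1}(z)+g_n(z)+g_{n+1}(z)\geq c\,e^{-2\gamma(z)n}$.
\end{lemma}

\noindent {\bf Proof.}
The bounded random variables $\log(\|U_+(n+1)\|/\|U_+(n)\|)$ do not depend
on the normalization of $u_+$, and hence form a stationary sequence. Their
mean $\xi$ satisfies
$$
n\,\xi\;=\;\EE\,\log\frac{\|U_+(n)\|}{\|U_+(0)\|}
\;\geq\;-\,\EE\,\log\|\Tt^z(n,0)\|\;,
$$
because $\|A^{-1}\|=\|A\|$ in SL$(2,\CC)$. Letting $n\to\infty$ gives
$\xi\geq-\gamma(z)$. By \eqref{eq-weyl} one has
$\|U_+(0)\|\,\|U_-(0)\|\geq 1$, and so by Jensen's inequality
$$
\EE\;\|U_+(n)\|^2\,\|U_-(0)\|^2
\;\geq\;\EE\;\frac{\|U_+(n)\|^2}{\|U_+(0)\|^2}
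\;\geq\;e^{2n\xi}\;\geq\;e^{-2\gamma(z)n}\;.
$$
Again by \eqref{eq-weyl}, the left side is at most
$C\sum\EE\,|G^z(a,b)|^2$, where the sum runs over $a\in\{n-1,n\}$ and
$b\in\{-1,0\}$.
\hfill $\Box$

\section{Proof of the bounds near a critical energy}
\label{sec-critical}

The hypothesis \eqref{eq-hyp} concerns real energies. The Thouless formula
carries it into the upper half-plane, and it also controls $\nu_T$ by the
argument of Craig and Simon \cite{CS}.

\begin{lemma}
\label{lem-thouless}
{\rm (i)} For $E$ in a bounded set,
$\gamma(z)\geq\max\{\gamma(E),c/T\}$.

\vspace{.1cm}

\noindent {\rm (ii)} If $\gamma(E_c+\epsilon)=\Oo(|\epsilon|^r)$ for real
$\epsilon\to 0$ and some $r\geq 2$, then
$$
\gamma(E_c+\epsilon+\imath\delta)\;\leq\;C\,(|\epsilon|^r+\delta)\;,
\qquad |\epsilon|\leq 1\;,\;\;\delta>0\;.
$$

\noindent {\rm (iii)} For $E_0\in\RR$ and $s>0$, one has
$\;\nu_T([E_0-s,E_0+s])\leq 3\,\gamma(E_0+\imath s+\frac{\imath}{T})$.
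\end{lemma}

\noindent {\bf Proof.}
The Poisson formula states that
\begin{equation}
\label{eq-poisson}
\int du\,K_\delta(u)\,\log|w+u|\;=\;\log|w+\imath\delta|\;,
\qquad \Im m(w)\geq 0\;.
\end{equation}
Hence \eqref{eq-thouless} implies
$\gamma(E+\imath\delta)=\int du\,K_\delta(u)\,\gamma(E+u)$. As
$\gamma\geq 0$ everywhere and $\gamma\geq 1$ outside a bounded set, it
follows that $\gamma(z)\geq c/T$. The bound $\gamma(z)\geq\gamma(E)$ can be
read off from \eqref{eq-thouless}. Next, $\gamma$ is locally bounded and
grows logarithmically, so the assumption of (ii) gives
$$
\gamma(E_c+\epsilon+u)\;\leq\;C\,\bigl(|\epsilon|^r+\log|\imath+u|\bigr)\;,
\qquad|\epsilon|\leq 1\;,\;\;u\in\RR\;.
$$
Integration against $K_\delta$ replaces the logarithm by
$\log(1+\delta)\leq\delta$, which proves (ii). Finally,
\eqref{eq-thouless} and \eqref{eq-poisson} show that
$$
\int\nu_T(dE)\,\log\frac{|E_0+\imath s-E|}{|E_0-E|}
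\;=\;\gamma\bigl(E_0+\imath s+\tfrac{\imath}{T}\bigr)
-\gamma\bigl(E_0+\tfrac{\imath}{T}\bigr)\;.
$$
The integrand is positive, and at least $\log\sqrt2>\frac13$ for
$|E-E_0|\leq s$. This gives (iii).
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of the lower bound in Theorem~\ref{theo-main}.
Let $E_c$ and $r$ be as in Lemma~\ref{lem-thouless}(ii). For
$|E-E_c|\leq T^{-1/r}$ one has $\gamma(z)\leq C/T$. Summing
Lemma~\ref{lem-jensen} over $T\leq n\leq 2T$ then gives
$\sum_{n\geq 1}n^qg_n(z)\geq c\,T^{q+1}$, and integration over these
energies yields
\begin{equation}
\label{eq-lower}
M^q_T\;\geq\;c\;T^{q-\frac1r}\;.
\end{equation}
By \eqref{eq-hyp} one may take $r=2$. Furthermore, $M^q_T$ is at least the
averaged probability of being away from the origin. In terms of the
spectral measure $\mu_\omega$ of $|0\rangle$,
$$
M^q_T\;\geq\;1-\EE\iint
\frac{\mu_\omega(dx)\,\mu_\omega(dy)}{1+T^2(x-y)^2/4}\;.
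$$
The right side increases with $T$, and it is positive because $|0\rangle$
is not an eigenvector. Hence also $M^q_T\geq c$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of the upper bound near a critical energy.
Let $I$ be an interval around $E_c$ on which \eqref{eq-hyp} holds, and set
$\ell(E)=\max\{1,1/\gamma(z)\}$. Then $\ell\leq CT$ by
Lemma~\ref{lem-thouless}(i), and (a) holds by \eqref{eq-a}. If
$\ell(E)>x\geq 1$, then Lemma~\ref{lem-thouless}(i) and \eqref{eq-hyp} give
$T^{-1}\leq C/x$ and $|E-E_c|\leq Cx^{-1/2}$. By parts (iii) and (ii) of
the lemma, the set of these $E$ has $\nu_T$-measure at most
$$
3\,\gamma\bigl(E_c+\imath\,Cx^{-\frac12}+\tfrac{\imath}{T}\bigr)
\;\leq\;C\,x^{-\frac12}\;.
$$
This is (b), and so Proposition~\ref{prop-criterion} applies.
\hfill $\Box$

\vspace{.2cm}

On an interval where $\gamma$ has a positive lower bound, the same function
$\ell$ is bounded, and (b) is trivial. In the situation considered in
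\cite{JS}, the proof is thus complete.

\section{Estimates away from the critical energies}
\label{sec-other}

The Lyapunov exponent can also vanish at energies which are not critical.
This happens at parabolic energies, and other examples can be found in
\cite{BG,DSS}. We therefore check the conditions of
Proposition~\ref{prop-criterion} at the non-critical energies directly,
without appeal to Furstenberg's theorem. A word of length $k$ is a product
of $k$ factors taken from $T^z_+$, $T^z_-$ and their inverses. The next
proof uses a unitary representation, as in \cite{Fur,SVW}, and compares a
function with a distant translate, as in \cite{CSC}.

\begin{lemma}
\label{lem-escape}
Let $R\geq 1$ and $p=\min\{p_+,p_-\}$. If some word $W$ of length $k$ has
norm larger than $4R^2$, then
$\;P^z(N,R)^2\leq C\,R^8\,e^{-pN/k^2}$.
\end{lemma}

\noindent {\bf Proof.}
Left multiplication by SL$(2,\CC)$ preserves the Lebesgue measure on the
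complex $2\times 2$ matrices $Y$. Let
$\Bb_r=\{Y\,|\,\|Y\|\leq r,\,\|Y^{-1}\|\leq r\}$, and let $f_N(Y)$ be the
probability that $T^z_{\sigma_j}\cdots T^z_{\sigma_1}Y\in\Bb_{2R}$ for all
$0\leq j\leq N$. Then $0\leq f_{N+1}\leq f_N$, and
$f_{N+1}(Y)=\EE\,f_N(T^z_\sigma Y)$ for $Y\in\Bb_{2R}$. Hence, in $L^2$,
$$
\|f_{N+1}\|^2\;\leq\;\langle f_N|f_{N+1}\rangle
\;=\;\|f_N\|^2-\frac12\;\EE\,\|f_N-f_N(T^z_\sigma\,\cdot)\|^2\;.
$$
The matrices $Y$ and $WY$ cannot both lie in $\Bb_{2R}$. Together with the
triangle inequality, this gives
$$
\sqrt2\;\|f_N\|\;=\;\|f_N-f_N(W\,\cdot)\|
\;\leq\;k\,\max_\pm\,\|f_N-f_N(T^z_\pm\,\cdot)\|\;.
$$
Thus $\|f_{N+1}\|^2\leq(1-p/k^2)\|f_N\|^2$. It remains to note that
$\|f_0\|^2\leq CR^8$, and that $f_N\geq P^z(N,R)$ on the set $\Bb_2$, which
has positive measure.
\hfill $\Box$

\vspace{.2cm}

Suppose that a word of bounded length has spectral radius at least
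$\exp(c\,\ell^{-1/2})$, with $\ell\geq 1$. For $R\geq 2$, the lemma applies
to a power of this word of length $k\leq C\,\ell^{1/2}\log R$. Hence
condition (a) holds with this $\ell$. Such words are supplied by a
classical fact about SL$(2,\RR)$.

\begin{lemma}
\label{lem-words}
At a real energy which is neither critical nor parabolic, some word has
spectral radius larger than $1$.
\end{lemma}

\noindent {\bf Proof.}
Suppose that all words have trace in $[-2,2]$, and call the two polymer
matrices $A$ and $B$. If one of them, say $A$, is elliptic, choose a basis
in which it is a rotation by $\eta$. Then
$$
\Tr(ABA^{-1}B^{-1})\;=\;2+\sin^2(\eta)\,\bigl(\Tr(B^tB)-2\bigr)\;.
$$
So $B$ is a rotation as well, and the energy is critical. It is also
critical if $A$ and $B$ both lie in $\{\one,-\one\}$. In the remaining case
both traces have modulus $2$, and one may assume
$A=\pm\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ with
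$a\neq 0$. As $|\Tr(A^nB)|=|\Tr(B)+naB_{21}|$ is bounded in $n$, one has
$B_{21}=0$, and the energy is parabolic.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of the upper bound near a non-critical energy $E_0$.
If $E_0$ is not parabolic, the spectral radius of the word in
Lemma~\ref{lem-words} stays bounded away from $1$ for $z$ close to $E_0$.
Then Proposition~\ref{prop-criterion} applies with $\ell=1$.

Now let $E_0$ be parabolic. Set $\zeta=z-E_0=\epsilon+\frac{\imath}{T}$ and
$\ell=\min\{T,1/|\epsilon|\}$. For $|\epsilon|\leq 1/T$, condition (a)
follows from \eqref{eq-a} and Lemma~\ref{lem-thouless}(i). So let
$|\epsilon|>1/T$. Every fixed word $W$ is of the form \eqref{eq-parabolic},
and the pairs $(a,b)$ add under multiplication. Dropping the overall sign,
$$
\Tr(W)\;=\;2-\det(W-\one)\;=\;2+ab\,\zeta+\Oo(\zeta^2)\;.
$$
The eigenvalues of $W$ are thus $e^{\pm w}$ with
$w^2=ab\,\zeta+\Oo(\zeta^2)$. Since $E_0$ is not degenerate, the pairs
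$(a,b)$ form a lattice of rank $2$. For each sign of $\epsilon$ one can
therefore fix a word with $ab\,\epsilon>0$. Then
$|\arg(ab\,\zeta)|\leq\frac\pi4$, so that
$|\Re e(w)|\geq c\,|\epsilon|^{1/2}$ for small $\epsilon$. This gives (a).

As to (b), conjugation by $\diag(\sqrt s,1)$ turns the matrices
$T^{E_0+\imath s}_\sigma$ into $\pm\one+\Oo(\sqrt s)$. Hence
$\gamma(E_0+\imath s)\leq C\sqrt s$ for $0<s\leq 2$. If $\ell>x\geq 1$,
then $|\epsilon|$ and $1/T$ are both less than $1/x$, and so (b) follows
from Lemma~\ref{lem-thouless}(iii). This completes the proof of
Theorem~\ref{theo-main}.
\hfill $\Box$

\section*{Appendix: necessity of the hypotheses}

If \eqref{eq-nonres} holds at a critical energy with $D=0$, then
\eqref{eq-lower} applies with $r=3$, and \eqref{eq-main} fails for
$q>\frac13$. Let us show that this can occur together with $D>0$ at another
critical energy. By \cite[Theorem~2]{JSS}, $D$ is a positive multiple of
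$|h_+\sin\eta_--h_-\sin\eta_+|^2$, where $h_\pm$ is the lower left entry of
$\partial_ET^{E_c}_\pm$ in the eigenbasis of the rotations. Writing
$[T^E_+,T^E_-]$ in this basis, one sees that $D>0$ if and only if the
commutator has a simple zero at $E_c$.

Take all hopping terms equal to $1$, and the potentials $(0)$ and
$(\lambda,\lambda,0,0,\lambda,\lambda,0,0)$ with $\lambda=\sqrt2$. If $S_v$
denotes the transfer matrix of one site with potential $v$, then
$T^E_-=S_0$ and $T^E_+=(S_0^2S_\lambda^2)^2$. The identity
$A^2=\Tr(A)A-\one$ gives
$$
\Tr(S_0^2S_\lambda^2)\;=\;E\,(E-\lambda)(E+\lambda)(E-2\lambda)\;,
$$
$$
[T^E_+,T^E_-]\;=\;\lambda\,(E-\lambda)\,\Tr(S_0^2S_\lambda^2)\;
S_0^2\begin{pmatrix}0&1\\1&0\end{pmatrix}\;.
$$
At $E=\pm\lambda$ one has $T^E_+=-\one$ and $e^{4\imath\eta_-}=-1$, so both
energies are critical and satisfy \eqref{eq-nonres}. The zero of the
commutator is simple at $-\lambda$ and double at $\lambda$.

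\vspace{.2cm}

The other hypothesis of Theorem~\ref{theo-main} is needed as well.

\begin{proposi}
If there is a degenerate parabolic energy $E_0$, then
$M^q_T\geq c\,T^{(3q-1)/4}$. Hence \eqref{eq-main} fails for
$\frac13<q<1$.
\end{proposi}

\noindent {\bf Proof.}
If $U(0)$ is real and independent of $E$, the recursion gives
$$
\det\bigl(U(n),\partial_EU(n)\bigr)\;=\;-\sum_{0\leq j<n}u(j)^2\;.
$$
Apply this to a single polymer, with $U(0)$ the common eigenvector at
$E_0$. As $U(L_\sigma)=\pm U(0)\neq 0$, the solution does not vanish on the
whole polymer. So $b_+$ and $b_-$ are non-zero and have the same sign. By
degeneracy, a rescaling of the basis achieves $a_\sigma>0$ and
$b_\sigma=-\theta a_\sigma$, with a sign $\theta$ independent of $\sigma$.
Let $E=E_0+\theta s^2$ with $T^{-1/4}\leq s\leq 2T^{-1/4}$. After
conjugation by $\diag(s,1)$, the matrices \eqref{eq-parabolic} become, up
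to sign,
$$
A_\sigma\;=\;
\begin{pmatrix}\cos(sa_\sigma)&\sin(sa_\sigma)\\
-\sin(sa_\sigma)&\cos(sa_\sigma)\end{pmatrix}
+s^2d_\sigma Z+\Oo(s^3)\;,
\qquad Z=\diag(1,-1)\;,
$$
with real $d_\sigma$. Here $\det A_\sigma=1$ was used. For
$Q=\left(\begin{smallmatrix}1&\kappa s\\ \kappa s&1\end{smallmatrix}\right)$
one finds
$$
A_\sigma^*QA_\sigma\;=\;Q+2s^2(d_\sigma-\kappa a_\sigma)Z+\Oo(s^3)\;.
$$
The choice $\kappa=\EE(d_\sigma)/\EE(a_\sigma)$ gives
$\EE(A_\sigma^*QA_\sigma)\leq(1+Cs^3)Q$, and so $\gamma(z)\leq Cs^3$.

Let $\rho_\pm(n)$ be the length, in the new coordinates, of $U_\pm$ at the
first site of the polymer containing $n$. Then
$\rho_+(0)\rho_-(0)\geq cs$, and the proof of Lemma~\ref{lem-jensen} shows
that $\EE\,\rho_+(n)^2\rho_-(0)^2\geq cs^2$ for $0\leq n\leq 2s^{-3}$. Over
$c/s$ consecutive polymers, a vector is rotated through an angle of order
$1$, in steps of order $s$ and with a relative error $\Oo(s)$. The mean
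square of its first coordinate is therefore comparable to its squared
length. Since this coordinate has modulus at most $Cs\|U_\pm\|$,
$$
\sum_{|j-n|\leq 1/s}|u_\pm(j)|^2\;\geq\;c\,s^{-3}\rho_\pm(n)^2\;.
$$
With \eqref{eq-weyl}, it follows that for $s^{-3}\leq n\leq 2s^{-3}$
$$
\sum_{|j-n|\leq 1/s}\;\sum_{|k|\leq 1/s}g_{j-k}(z)\;\geq\;c\,s^{-4}\;.
$$
In the sum over these $n$, each $g_m$ occurs at most $Cs^{-2}$ times, and
only if $m\geq\frac12s^{-3}$. Hence
$\sum_{m\geq 1}m^qg_m(z)\geq c\,s^{-3q-5}$. The energies considered fill an
interval of length $3T^{-1/2}$, so that
$M^q_T\geq c\,T^{-\frac32}\,T^{\frac{3q+5}{4}}$.
\hfill $\Box$

\end{document}
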